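\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\begin{document}
\title{The extension constant of a domain: sharp stability and extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the conformally invariant Hardy-Littlewood-Sobolev (HLS) inequality between the boundary and the interior of a domain. For every $n\ge3$, every order $1<\alpha<n$ and every set of finite perimeter, we show that the excess of this constant over that of the ball controls a M\"obius invariant isoperimetric deficit. For domains with connected boundary and small deficit we also prove the reverse inequality. Thus the conformal area of the boundary determines the excess up to a bounded factor. Extremal functions exist on every bounded $C^1$ domain, but not on every bounded Lipschitz domain.
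\end{abstract}
\maketitle

\section{Introduction}

The Hardy-Littlewood-Sobolev (HLS) inequality expresses the boundedness of convolution with $|x|^{\alpha-n}$ between Lebesgue spaces on $\R^n$. For the conformally invariant exponents, its best constant and extremal functions were found by Lieb \cite{Lieb}. Dou and Zhu \cite{DZ} introduced a counterpart in which functions are extended from the boundary of a domain to its interior. Let $n\ge3$, $1<\alpha<n$ and
\[
p=\frac{2(n-1)}{n+\alpha-2},\qquad q=\frac{2n}{n-\alpha},\qquad s=p'=\frac{2(n-1)}{n-\alpha},\qquad t=q'=\frac{2n}{n+\alpha}.
\]
The extension operator and the extension constant of $\Omega\subset\R^n$ are
\begin{equation}\label{eq:def}
E_\alpha f(x)=\int_{\partial\Omega}\frac{f(y)\,dS_y}{|x-y|^{n-\alpha}},\qquad
\cE_\alpha(\Omega)=\sup_{f\ne0}\cJ_\Omega(f),\qquad
\cJ_\Omega(f)=\frac{\norm{E_\alpha f}_{L^q(\Omega)}}{\norm f_{L^p(\partial\Omega)}}.
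\end{equation}
Transferred from the half space to the ball, Theorems 1.1 and 1.4 of \cite{DZ} give the following.

\begin{OldTheorem}\label{thm:DZ}
The constant $\cE_\alpha(B_1)$ is finite and attained. The nonnegative extremal functions are exactly the functions $c|\gamma'|^{(n-1)/p}$, where $c>0$ and $\gamma$ is a M\"obius transformation preserving $B_1$.
\end{OldTheorem}

Dou and Zhu asked which domains have a larger constant than the half space. Gluck and Zhu \cite{GZ} took up the case $\alpha=2$ and raised two questions, which we state for general $\alpha$.
\begin{enumerate}
\item[{\bf Q1:}] How is the value of $\cE_\alpha(\Omega)$ determined by $\Omega$?
\item[{\bf Q2:}] Which domains carry an extremal function?
\end{enumerate}
For smooth bounded domains they proved that $\cE_2(\Omega)\ge\cE_2(B_1)$, that strict inequality implies the existence of an extremal function, and that the inequality is strict for annuli with a small hole.

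We prove the strict inequality in a quantitative form of optimal order, with no smoothness assumption. Identify $\R^n\cup\{\infty\}$ with $\Sp^n\subset\R^{n+1}$ by stereographic projection, so that $B_1$ becomes $H=\{x_{n+1}<0\}$. The constant in \eqref{eq:def} is unchanged if chordal distance and spherical measures are used, and it is invariant under the M\"obius group. Call $\Omega\subset\Sp^n$ \emph{admissible} if it has finite perimeter $P(\Omega)$ and $0<|\Omega|<|\Sp^n|$, and \emph{balanced} if moreover $|\Omega|=|\Sp^n|/2$. For admissible sets we define $\cE_\alpha(\Omega)\in(0,\infty]$ by \eqref{eq:def}, with the reduced boundary in place of $\partial\Omega$. Write $\cE_*=\cE_\alpha(B_1)$ and $P_*=P(H)=n\omega_n$, and set
\begin{gather*}
\delta_\alpha(\Omega)=\left(\frac{\cE_\alpha(\Omega)}{\cE_*}\right)^s-1,\\
\cA(\Omega)=\sup_{\gamma\Omega\text{ balanced}}\frac{P(\gamma\Omega)}{P_*}-1,\qquad
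\cD(\Omega)=\sup_{\gamma}\frac{P(\gamma\Omega)}{P_*}-1,
\end{gather*}
where $\gamma$ runs over M\"obius transformations. Balanced images exist, as one sees by dilating about density points of $\Omega$ and of its complement. By the isoperimetric inequality on $\Sp^n$ we have $0\le\cA\le\cD$, and $\cA$ vanishes only for spherical caps. The number $P_*(1+\cD(\Omega))$ is the conformal area of the boundary in the sense of Li and Yau \cite{LY}.

\begin{thm}\label{thm:lower}
Let $n\ge3$ and $1<\alpha<n$. There is $c=c(n,\alpha)>0$ such that every admissible set satisfies
\[
\delta_\alpha(\Omega)\ge c\,\cA(\Omega).
\]
In particular, $\cE_\alpha(\Omega)>\cE_\alpha(B_1)$ for every bounded $\Omega\subset\R^n$ of positive measure and finite perimeter which does not agree a.e.\ with a ball.
\end{thm}

It is natural to ask whether $\delta_\alpha$ controls anything larger than $\cA$. For connected boundaries and small deficit it does not. We call an admissible open set $\Omega$ a \emph{Jordan domain} if $\Omega$ and $\Omega^*=\Sp^n\setminus\overline\Omega$ are connected and have the same boundary. Bounded Lipschitz domains with connected boundary are Jordan domains.

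\begin{thm}\label{thm:two}
There are positive constants $\epsilon,c,C$, depending only on $n$ and $\alpha$, such that every Jordan domain satisfies
\begin{equation}\label{eq:two}
c\min\{1,\cD(\Omega)\}\le\delta_\alpha(\Omega)\le C\,\cD(\Omega),
\end{equation}
and, if one of $\delta_\alpha(\Omega)$, $\cA(\Omega)$, $\cD(\Omega)$ is at most $\epsilon$,
\begin{equation}\label{eq:small}
c\,\cA(\Omega)\le c\,\cD(\Omega)\le\delta_\alpha(\Omega)\le C\,\cA(\Omega).
\end{equation}
On the other hand, there are smooth bounded domains $\Omega_j$ with disconnected boundary for which $\cA(\Omega_j)\to0$ and $\delta_\alpha(\Omega_j)\to\infty$.
\end{thm}

For Jordan domains near the minimum, this answers {\bf Q1} up to a bounded factor in the excess. It also shows that small excesses for different orders $\alpha$ are comparable to each other. The lower bound has the following consequence in Euclidean terms.

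\begin{crl}\label{crl:euc}
If $\Omega\subset\R^n$ is a bounded Lipschitz domain with connected boundary then, with Euclidean area and volume,
\[
\delta_\alpha(\Omega)\ge c(n,\alpha)\min\{1,\mathcal I(\Omega)\},\qquad
\mathcal I(\Omega)=\frac{|\partial\Omega|}{n\omega_n^{1/n}|\Omega|^{(n-1)/n}}-1 .
\]
\end{crl}

Our answer to {\bf Q2} is that existence holds throughout the class $C^1$ and can fail just below it.

\begin{thm}\label{thm:exist}
Let $n\ge3$ and $1<\alpha<n$. On every bounded $C^1$ domain $\Omega\subset\R^n$ the supremum $\cE_\alpha(\Omega)$ is attained by a positive $f\in C^1(\partial\Omega)$. There is a bounded Lipschitz domain, smooth except at one boundary point, on which it is not attained.
\end{thm}

Several related problems have been studied. For the Poisson kernel, strict inequality was conjectured by Hang, Wang and Yan \cite{HWY}, and cases were obtained by local expansions in \cite{JX,CJR}. For Sobolev inequalities with trace terms, comparison with the ball is due to Maggi and Villani \cite{MV}, and rigidity to Maggi, Neumayer and Tomasetti \cite{MNT}. Stability with respect to the domain was studied by Mazurowski and Yao \cite{MY} for the Yamabe quotient, and by Mukherjee and Sarkar \cite{MS} for the Escobar functional on domains close to a ball. Stability with respect to the \emph{function}, on the ball, was proved by Frank, Peteranderl and Read \cite{FPR} for the harmonic extension, and by Yang and Zhang \cite{YZ} for a family containing $E_\alpha$.

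Our test functions do not use the curvature of the boundary. Every admissible set has M\"obius images close to $H$ in measure, so the main task is a local estimate. Its proof follows a scheme familiar from quantitative isoperimetry: a second order expansion in the manner of Fuglede \cite{Fug}, and a reduction to graphs by penalization, as in Cicalese and Leonardi \cite{CL} and Acerbi, Fusco and Morini \cite{AFM}. The penalized problem we use is that of Chan and Esedo\=glu \cite{CE}. The upper bound also needs a version of Lions' concentration-compactness alternative \cite{Lions}, and an argument in hyperbolic space which exploits connectedness. Our constants come from compactness and are not explicit.

Section \ref{sec:prelim} contains the compactness and penalization lemmas. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, Theorem \ref{thm:two} and Corollary \ref{crl:euc} in Section \ref{sec:upper}, and Theorem \ref{thm:exist} in Section \ref{sec:exist}. Two regularity statements are collected in the appendix, Section \ref{sec:reg}.

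We write $\lambda=n-\alpha$, $\cE=\cE_\alpha$ and $\delta=\delta_\alpha$. Note that $0<\lambda<n-1$ and $t<2<s$. We work on $\Sp^n$ unless we say otherwise, and $\sigma_\Omega$ denotes the perimeter measure of $\Omega$. Convergence of sets means $|\Omega_j\triangle\Omega|\to0$. When dealing with a sequence we often drop the index $j$. Estimates are then asserted for all large $j$, and $o(\cdot)$ refers to $j\to\infty$.

\section{Restriction inequality and compactness on sets of finite perimeter}\label{sec:prelim}

\subsection{Elementary bounds for the extension constant}
Put $I\nu(x)=\int|x-y|^{-\lambda}d\nu(y)$, so that $E_\alpha f=I(f\sigma_\Omega)$. Since $\lambda+1<n$, we have $\norm{Ig}_{C^1}\le C\norm g_\infty$. Also $Ig_j\to Ig$ uniformly if $g_j$ is uniformly bounded and $g_j\to g$ in $L^1$.

A \emph{test function} for $\Omega$ is a nonzero $0\le g\in L^t(\Sp^n)$ vanishing outside $\Omega$. By duality, $\cE(\Omega)$ is the supremum over test functions of
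\[
\cR_\Omega(g)=\norm{Ig}_{L^s(\sigma_\Omega)}/\norm g_t .
\]
H\"older's inequality gives, for $f\ge0$ and whenever the norms involved are finite,
\begin{equation}\label{eq:dual}
\cR_\Omega\big((I(f\sigma_\Omega))^{q-1}1_\Omega\big)\ge\cJ_\Omega(f),\qquad
\cJ_\Omega\big((Ig)^{s-1}\big)\ge\cR_\Omega(g).
\end{equation}

A M\"obius map acts on $f$ and $g$ by pushing forward the measures $f^p\sigma_\Omega$ and $g^tdx$. It preserves both quotients, because $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. We use three further facts about these maps.
\begin{enumerate}
\item[(M1)] For $z\in\Sp^n$ and $0<r\le2$, a dilation about $z$ satisfies $|\gamma'|\ge c/r$ on $\overline B_r(z)$.
\item[(M2)] In stereographic coordinates, the pull-backs of the round metric are $\varrho^2|dx|^2$ with $\varrho(x)=2r/(r^2+|x-z|^2)$, $r>0$, $z\in\R^n$. Hence, by summing over dyadic annuli, $\cD(\Omega)\le CN$ if the boundary has Euclidean area at most $NR^{n-1}$ in every ball of radius $R$.
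\item[(M3)] For a probability measure on $\Sp^n$ without atoms there is a M\"obius map, unique up to an orthogonal map, which moves its center of mass to $0\in\R^{n+1}$ \cite{Her,DE}.
\end{enumerate}
If the measures in (M3) converge weakly to a measure without atoms whose center of mass is $0$, then the maps can be chosen to converge to the identity. Indeed, a divergent sequence of maps would push the measures to a point mass along a subsequence, and any limit map is orthogonal by uniqueness.

\begin{lem}\label{lem:basic}
Let $\Omega$ and $\Omega_j$ be admissible.
\begin{enumerate}[(a)]
\item If $\Omega_j\to\Omega$ then $\cE(\Omega)\le\liminf\cE(\Omega_j)$.
\item $\cE(\Omega)\ge2^{-\lambda}|\Omega|^{1/q}P(\Omega)^{1/s}$.
\item $\sigma_\Omega(B_r(z))\le C(1+\cD(\Omega))r^{n-1}$ for all balls, and $\norm{Ig}^s_{L^s(\sigma_\Omega)}\le C(1+\cD(\Omega))\norm g_t^s$ for all $g\in L^t(\Sp^n)$.
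\end{enumerate}
\end{lem}

\begin{proof}
For a bounded test function $g$ for $\Omega$, the potentials $I(g1_{\Omega_j})$ converge uniformly to the positive continuous function $Ig$. So (a) follows from the lower semicontinuity of perimeter with a continuous weight. For (b) take $g=1_\Omega$. The first part of (c) follows from (M1). The second is the trace theorem of Adams \cite{Adams}: if $1<t<s$ and $\nu(B_r)\le Nr^{s(n/t-\alpha)}$ for all balls, then $\norm{Ig}^s_{L^s(\nu)}\le CN\norm g_t^s$. Here $s(n/t-\alpha)=n-1$.
\end{proof}

\subsection{Maximizing sequences on varying sets}

\begin{lem}\label{lem:cc}
Suppose that $\sup_j\cD(\Omega_j)<\infty$ and $\cE(\Omega_j)\to L>0$. Let $g_j$ be test functions for $\Omega_j$ with $\norm{g_j}_t=1$ and $\cR_{\Omega_j}(g_j)\to L$. Along a subsequence, $\sigma_j=\sigma_{\Omega_j}$ converges weakly to a measure $\nu$ and one of the following holds.
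\begin{enumerate}[(i)]
\item There are balls $B^j=B_{\rho_j}(z)$ with $\rho_j\to0$ such that $\int_{B^j}g_j^t\to1$ and $\norm{I(g_j1_{B^j})}_{L^s(B^j,\sigma_j)}\to L$.
\item $g_j\to g$ in $L^t$ and $\norm{Ig}_{L^s(\nu)}=L$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\sigma_j\rightharpoonup\nu$, $g_j^tdx\rightharpoonup\omega$, $g_j\rightharpoonup g$ in $L^t$, and $\Omega_j\to\Omega$ for some measurable $\Omega$.

Suppose $\omega(\{z\})=a>0$. Choose $r_j\to0$ so slowly that $\int_{B_{r_j}(z)}g_j^t\to a$, and put $\rho_j=r_j^{1/2}$, $R_j=r_j^{1/4}$. Then $\int_{B_{R_j}(z)}g_j^t\to a$ as well. Let $g_j'$ be the part of $g_j$ inside $B_{r_j}(z)$, and $g_j''$ the part outside $B_{R_j}(z)$. H\"older's inequality and the growth bound for $\sigma_j$ give
\[
\norm{Ig_j'}_{L^s(\Sp^n\setminus B^j,\sigma_j)}\le C(r_j/\rho_j)^{\lambda/2},\qquad
\norm{Ig_j''}_{L^s(B^j,\sigma_j)}\le C(\rho_j/R_j)^{\lambda/2}.
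\]
The remaining part of $g_j$ is negligible by Lemma \ref{lem:basic}(c). Hence
\[
L^s=\lim\Big(\int_{B^j}(Ig_j')^sd\sigma_j+\int_{\Sp^n\setminus B^j}(Ig_j'')^sd\sigma_j\Big)\le L^s\big(a^{s/t}+(1-a)^{s/t}\big).
\]
As $s>t$, we get $a=1$, and (i) holds.

Suppose $\omega$ has no atoms. Let $I^\eta$ have the continuous kernel $\max\{|x-y|,\eta\}^{-\lambda}$. Cover $\Sp^n$ by balls of radius $\eta$ whose doubles have bounded overlap, and apply Lemma \ref{lem:basic}(c) in each. This gives
\[
\limsup_j\norm{(I-I^\eta)g_j}^s_{L^s(\sigma_j)}\le C\sup_z\omega(B_{3\eta}(z))^{s/t-1},
\]
and the right side tends to $0$ with $\eta$. Since $I^\eta g_j\to I^\eta g$ uniformly, monotone convergence yields $\norm{Ig}_{L^s(\nu)}=L$. The function $g$ vanishes outside $\Omega$, so
\[
\norm{I^\eta g}_{L^s(\nu)}=\lim_j\norm{I^\eta(g1_{\Omega_j})}_{L^s(\sigma_j)}\le L\norm g_t .
\]
Therefore $\norm g_t=1$, and the convergence is strong.
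\end{proof}

\subsection{Replacement of a set by a graph}\label{sec:graph}
We use the coordinates $x=(\theta\sech\tau,\tanh\tau)$, where $\tau\in\R$ and $\theta\in\Sp^{n-1}$. The corresponding point of $\R^n$ is $\exp(\tau)\theta$. For $\phi\in C^1(\Sp^{n-1})$ let $\Omega_\phi=\{\tau<\phi(\theta)\}$.

Fix $\Lambda\ge n+1$; its value will be chosen in Proposition \ref{prop:local}. For admissible $\Omega$ let $\Omega'$ be a minimizer of $U\mapsto P(U)+\Lambda|U\triangle\Omega|$, which exists by the direct method. Write $\sigma=\sigma_\Omega$, $\sigma'=\sigma_{\Omega'}$ and
\[
e=P(\Omega)-P(\Omega'),\qquad v=|\Omega\triangle\Omega'|.
\]
Comparison with $U=\Omega$ gives $0\le\Lambda v\le e$.

\begin{lem}\label{lem:pen}
For every $w\in C^1(\Sp^n)$,
\begin{equation}\label{eq:weight}
e\min w-v\norm{\nabla w}_\infty\le\int w\,d\sigma-\int w\,d\sigma'\le e\max w+v\norm{\nabla w}_\infty .
\end{equation}
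If $\Omega_j\to H$, then $\Omega_j'=\Omega_{\phi_j}$ for large $j$, with $\phi_j\to0$ in $C^1$.
\end{lem}

\begin{proof}
Let $w\ge0$ be smooth. The set which equals $\Omega$ in $\{w>a\}$ and $\Omega'$ elsewhere is no farther from $\Omega$ than $\Omega'$ is. Its perimeter is therefore at least $P(\Omega')$. By the formula for the perimeter of a glued set \cite[Theorem 16.16]{Maggi}, for a.e.\ $a$ this says
\[
\sigma'(\{w>a\})\le\sigma(\{w>a\})+\mathcal H^{n-1}\big((\Omega\triangle\Omega')\cap\{w=a\}\big).
\]
Integrating in $a$ and using the coarea formula, we get $\int w\,d\sigma'\le\int w\,d\sigma+v\norm{\nabla w}_\infty$. This extends to $0\le w\in C^1$ by approximation. Apply it to $w-\min w$ and $\max w-w$ to obtain \eqref{eq:weight}.

The field $\nabla x_{n+1}$ has length at most $1$, has divergence $-nx_{n+1}$, and is the outer normal on $\partial H$. Hence $P(U)\ge P_*-n|U\triangle H|$ for all $U$. Comparison of $\Omega'$ with $H$ now gives $(\Lambda-n)|\Omega'\triangle H|\le2\Lambda|\Omega\triangle H|$, so $\Omega_j'\to H$. Moreover $P(\Omega_j')\le P(U)+\Lambda|U\triangle\Omega_j'|$ for all $U$, and Lemma \ref{lem:almost} of the appendix applies.
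\end{proof}

On $\Sp^{n-1}$, let $\norm\cdot$ be the $L^2$ norm, $\Pi_k$ the projection onto spherical harmonics of degree $k$, and $\mu_k=k(k+n-2)$. We say that a sequence $\phi_j\to0$ in $C^1$ is \emph{centered} if $\norm{\Pi_1\phi_j}=o(\norm{\nabla\phi_j})$.

M\"obius maps tending to the identity carry a sequence of graphs tending to $0$ in $C^1$ to another such sequence. Every such sequence can be centered by rotations tending to the identity. To see this, rotate so that $\int_{\Omega_\phi}x\,dx$ is vertical. Then $\int\theta\,\Phi(\phi)\,d\theta=0$, where $\Phi'=\sech^{n+1}$. Since $\Phi(\phi)-\Phi(\Pi_0\phi)=(1+o(1))(\phi-\Pi_0\phi)$ uniformly, the assertion follows from Poincar\'e's inequality.

\section{Lower bound for the extension constant}\label{sec:lower}

\subsection{Expansion of the quotient on graphs}
Write $\zeta=\theta\cdot\theta'$ and
\[
K(\tau,\zeta)=(2\cosh\tau-2\zeta)^{-\lambda/2},\qquad J=\sqrt{1+|\nabla\phi|^2}.
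\]
The round metric is $\sech^2\tau\,(d\tau^2+d\theta^2)$, and $|x-x'|^2=\sech\tau\sech\tau'\,(2\cosh(\tau-\tau')-2\zeta)$. Given $f\ge0$ on $\partial\Omega_\phi$, put $F=fJ(\sech\phi)^{(n-1)/p}$. Then $f^pd\sigma_{\Omega_\phi}=F^pJ^{1-p}d\theta$, and the substitution $\tau\mapsto\tau+\phi(\theta)$ gives
\begin{equation}\label{eq:cyl}
\cJ_{\Omega_\phi}(f)=Q_\phi(F):=\frac{\norm{T_\phi F}_{L^q((-\infty,0)\times\Sp^{n-1})}}{\big(\int F^pJ^{1-p}d\theta\big)^{1/p}},
\end{equation}
where
\[
T_\phi F(\tau,\theta)=\int K\big(\tau+\phi(\theta)-\phi(\theta'),\zeta\big)F(\theta')\,d\theta'.
\]
By Theorem \ref{thm:DZ}, $Q_0(F)\le Q_0(1)=\cE_*$.

Let $G_k$ be the Gegenbauer polynomial of degree $k$ for $\Sp^{n-1}$, normalized by $G_k(1)=1$. By the Funk-Hecke formula, a kernel $w(\zeta)$ acts on harmonics of degree $k$ as multiplication by $\int wG_k\,d\theta'$. As $G_k'$ is a multiple of a Gegenbauer polynomial for $\Sp^{n+1}$, we have on $[-1,1]$
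\begin{equation}\label{eq:geg}
|G_k'(\zeta)|\le G_k'(1)=\frac{\mu_k}{\mu_1},\qquad 0\le1-G_k(\zeta)\le\frac{\mu_k}{\mu_1}(1-\zeta).
\end{equation}
Both upper bounds are strict for $k\ge2$ and $|\zeta|<1$.

For $\tau<0$ put $V_k(\tau)=\int K(\tau,\zeta)G_k(\zeta)\,d\theta'$ and $V=V_0$. Since $K_\tau>0$ and $\lambda<n-1$, the function $V$ is increasing and comparable to $\exp(\lambda\tau/2)$. With integrals over $(-\infty,0)$, define
\[
W=\int V^q,\qquad
\kappa_k=(q-1)\int V^{q-2}\big((V')^2-(V_k')^2\big),\qquad
\beta_k=\frac{q-1}W\int V^{q-2}V_k^2 .
\]
The sign of the second variation comes from the identity
\begin{equation}\label{eq:kappa}
\kappa_1=\frac\lambda2W=\frac{\mu_1}sW,
\end{equation}
which we verify at the end of this subsection.

\begin{lem}\label{lem:gap}
We have $\sup_{k\ge2}\kappa_k/\mu_k<W/s$ and $\sup_{k\ge2}\beta_k<\beta_1$.
\end{lem}

A spectral gap for the $\beta_k$ was obtained in \cite{YZ} through hypergeometric functions. We include a direct argument.

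\begin{proof}
Two applications of the Funk-Hecke formula give
\[
(V')^2-(V_k')^2=\iint K_\tau(\tau,\theta\cdot\theta')K_\tau(\tau,\theta\cdot\theta'')\big(1-G_k(\theta'\cdot\theta'')\big)\,d\theta'd\theta''.
\]
As $K_\tau>0$, \eqref{eq:geg} and \eqref{eq:kappa} show that $\kappa_k/\mu_k<\kappa_1/\mu_1=W/s$ for $k\ge2$. Since $|G_k|\le1$, dominated convergence shows that $\kappa_k/\mu_k\to0$. This proves the first assertion.

For $k\ge1$, integration by parts on $\Sp^{n-1}$ gives $V_k=\mu_k^{-1}\int K_\zeta\,G_k'(\zeta)(1-\zeta^2)\,d\theta'$. As $K_\zeta>0$, \eqref{eq:geg} yields $|V_k|<V_1\le V$ for $k\ge2$. Also $V_k(\tau)\to0$ for each $\tau<0$, the kernel being smooth. Hence $\beta_k<\beta_1$ for $k\ge2$, and $\beta_k\to0$.
\end{proof}

\begin{prop}\label{prop:graph}
There are $c,C>0$, depending only on $n$ and $\alpha$, such that the following hold for large $j$ whenever $\phi_j\to0$ in $C^1$.
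\begin{enumerate}[(a)]
\item If $\phi_j$ is centered, then $Q_{\phi_j}(1)\ge\cE_*(1+c\norm{\nabla\phi_j}^2)$.
\item If $F_j\to1$ uniformly and $\int\theta\sech\phi_j\,F_j^pJ_j^{1-p}d\theta=0$, then $Q_{\phi_j}(F_j)\le\cE_*(1+C\norm{\nabla\phi_j}^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\rho=|\theta-\theta'|$, $[\phi]=\phi(\theta)-\phi(\theta')$ and $b=|[\phi]|/\rho$. Then $b\to0$ uniformly. From $2\cosh\tau-2\zeta=4\sinh^2(\tau/2)+\rho^2$ we get $|\partial_\tau^iK|\le C\rho^{-i}K$ for $i\le3$ and $\tau\in\R$. In particular, $K$ changes by a bounded factor between $\tau$ and $\tau+[\phi]$. Hence
\begin{equation}\label{eq:taylor}
K(\tau+[\phi],\zeta)=K+K_\tau[\phi]+\tfrac12K_{\tau\tau}[\phi]^2+O(b^3K),
\end{equation}
where the second and third terms are $O(bK)$ and $O(b^2K)$.

For an integrable kernel $w(\zeta)$,
\begin{equation}\label{eq:FH}
\iint w\,[\phi]^2d\theta\,d\theta'=2\sum_k\norm{\Pi_k\phi}^2\int w\,(1-G_k)\,d\theta'.
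\end{equation}
Apply this to truncations of $K/\rho^2$, and use \eqref{eq:geg} and $\rho^2=2(1-\zeta)$. We obtain
\begin{equation}\label{eq:b2}
\iint Kb^2\,d\theta\,d\theta'\le\mu_1^{-1}V(\tau)\norm{\nabla\phi}^2 .
\end{equation}

(a) Let $h_1=\int K_\tau[\phi]\,d\theta'$, $h_2=\frac12\int K_{\tau\tau}[\phi]^2d\theta'$ and $Y=\int Kb^2d\theta'$. Then $Y=o(V)$, $h_1^2\le CVY$ and $|h_2|\le CY$. By \eqref{eq:taylor}, $T_\phi1=V+h_1+h_2+o(Y)$. Thus, uniformly in $(\tau,\theta)$,
\[
(T_\phi1)^q=V^q+qV^{q-1}(h_1+h_2)+\tfrac{q(q-1)}2V^{q-2}h_1^2+o(V^{q-1}Y).
\]
Set $Z_k=V'-V_k'=\int K_\tau(1-G_k)\,d\theta'$. Then $h_1=\sum_kZ_k\Pi_k\phi$ has mean zero in $\theta$, and $\int h_2\,d\theta=\sum_kZ_k'\norm{\Pi_k\phi}^2$ by \eqref{eq:FH}.

By \eqref{eq:geg}, $|Z_k|+|Z_k'|\le C\mu_kV$. Since $K_\tau(0,\zeta)=0$ for $\zeta<1$, dominated convergence gives $Z_k(0^-)=0$. We may therefore integrate by parts without boundary terms:
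\[
\int\Big(V^{q-1}Z_k'+\tfrac{q-1}2V^{q-2}Z_k^2\Big)d\tau=\tfrac{q-1}2\int V^{q-2}(Z_k^2-2V'Z_k)\,d\tau=-\frac{\kappa_k}2 .
\]
Together with \eqref{eq:b2}, this gives
\[
\norm{T_\phi1}_q^q=P_*W-\frac q2\sum_k\kappa_k\norm{\Pi_k\phi}^2+o(\norm{\nabla\phi}^2).
\]
On the other hand, $\int J^{1-p}=P_*-\frac{p-1}2\norm{\nabla\phi}^2+o(\norm{\nabla\phi}^2)$. Hence
\[
\frac{Q_\phi(1)}{\cE_*}=1+\frac1{2P_*}\sum_{k\ge1}\Big(\frac{\mu_k}s-\frac{\kappa_k}W\Big)\norm{\Pi_k\phi}^2+o(\norm{\nabla\phi}^2).
\]
Since $\phi$ is centered, (a) follows from Lemma \ref{lem:gap}.

(b) After multiplying by a constant, $F=1+\psi$ with $\int\psi=0$ and $\psi\to0$ uniformly. Write $T_\phi F=V+T_0\psi+h$. Both $T_0\psi=\sum V_k\Pi_k\psi$ and $h$ are $o(V)$ uniformly. By \eqref{eq:taylor}, \eqref{eq:b2}, the Cauchy-Schwarz inequality and $\iint K_\tau[\phi]=0$,
\[
\Big|\int h\,d\theta\Big|\le CV\big(\norm{\nabla\phi}^2+\norm{\nabla\phi}\norm\psi\big),\qquad
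\int h^2d\theta\le CV^2\norm{\nabla\phi}^2 .
\]
Expanding the numerator and the denominator of \eqref{eq:cyl} to second order, we find
\[
\frac{Q_\phi(F)}{\cE_*}=1+\frac1{2P_*}\sum_{k\ge1}(\beta_k-p+1)\norm{\Pi_k\psi}^2+O\big(\norm{\nabla\phi}^2+\norm{\nabla\phi}\norm\psi\big)+o(\norm\psi^2).
\]
The integral constraint has not been used so far. Taking $\phi=0$ and $\psi$ of degree one, we see from Theorem \ref{thm:DZ} that $\beta_1\le p-1$.

Next,
\[
\sech\phi\,F^pJ^{1-p}=\sech(\Pi_0\phi)\big(1+p\psi+O(\psi^2+|\phi-\Pi_0\phi|+|\nabla\phi|^2)\big),
\]
so the constraint gives $\norm{\Pi_1\psi}\le C\norm{\nabla\phi}+o(\norm\psi)$. By Lemma \ref{lem:gap}, the sum above is then at most $-c\norm\psi^2+C\norm{\nabla\phi}^2$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:kappa}]
Put $a=\lambda/2$, $S=\sinh\tau$ and $X=\cosh\tau$, so that $qa=n$ and $K_\tau=-aSK/(X-\zeta)$. Direct computation gives
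\[
\zeta K_\tau=XK_\tau+aSK,\qquad K_{\tau\tau}+\Delta_{\theta'}K=(n-2-2a)\frac XSK_\tau+a(n-2-a)K .
\]
Integrating in $\theta'$, we get
\[
V_1'=XV'+aSV,\qquad V''=(n-2-2a)\frac XSV'+a(n-2-a)V.
\]
Using the first relation and then the second,
\begin{align*}
&(q-1)V^{q-2}\big((V')^2-(V_1')^2\big)\\
&\qquad=-(q-1)S^2V^{q-2}(V')^2-2(n-a)SXV^{q-1}V'-a(n-a)S^2V^q\\
&\qquad=aV^q-\frac d{d\tau}\big(S^2V^{q-1}V'+aSXV^q\big).
\end{align*}
We have $0<V'\le a\coth(|\tau|/2)V$. So the last bracket is $O(|\tau|)$ as $\tau\to0$, and $O(\exp((n-2)\tau))$ as $\tau\to-\infty$. Integration gives $\kappa_1=aW$.
\end{proof}

\subsection{From graphs to sets of finite perimeter}

\begin{prop}\label{prop:local}
There is $c=c(n,\alpha)>0$ with the following property. If $\Omega_j$ are admissible and converge to a hemisphere, then for large $j$
\[
\delta(\Omega_j)\ge c\,(P(\Omega_j)-P_*)_+ ,
\]
and $\delta(\Omega_j)>0$ unless $\Omega_j$ is a cap.
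\end{prop}

\begin{proof}
After rotations, $\Omega\to H$ and $\Omega'=\Omega_\phi$ with $\phi$ centered. The constants $c,C$ below do not depend on $\Lambda$ or on the sequence.

Let $f$ correspond to $F=1$ in \eqref{eq:cyl}, and put $g=(I(f\sigma'))^{q-1}$ on all of $\Sp^n$. Since $\norm\phi_{C^1}\le1$ and $\lambda<n-1$, we have $I\sigma'\le C$ and $c\le g\le C$. The functions $u=I(g1_\Omega)$ and $u'=I(g1_{\Omega'})$ therefore lie between $c$ and $C$, and $|\nabla u|\le C$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int|u-u'|\,d\sigma'\le C\int_{\Omega\triangle\Omega'}I\sigma'\,dx\le Cv .
\end{equation}
Combining this with \eqref{eq:weight} for $w=u^s$, we get
\[
\int u^sd\sigma\ge\int(u')^sd\sigma'+ce-Cv .
\]
The integrals of $g^t$ over $\Omega$ and $\Omega'$ lie between $c$ and $C$, and differ by at most $Cv$. By \eqref{eq:dual}, it follows that
\[
\cE(\Omega)^s\ge\cR_{\Omega'}(g1_{\Omega'})^s+ce-Cv\ge Q_\phi(1)^s+(c-C/\Lambda)e .
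\]
Now fix $\Lambda=\max\{n+1,2C/c\}$. Proposition \ref{prop:graph}(a) gives, with a new constant,
\[
\delta(\Omega)\ge c\,(e+\norm{\nabla\phi}^2).
\]
If the right side vanishes, then $v=0$ and $\phi$ is constant, so $\Omega$ is a cap. Finally,
\[
P(\Omega)=e+\int J\sech^{n-1}\phi\,d\theta\le e+P_*+\tfrac12\norm{\nabla\phi}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By De Giorgi's theorem \cite[Theorem 15.5]{Maggi}, the dilates of an admissible set about a point of its reduced boundary converge locally to a half space. On $\Sp^n$ they are M\"obius images converging to a hemisphere. Since $\delta$ is invariant, Proposition \ref{prop:local} shows that $\delta\ge0$ on all admissible sets, with equality only for caps.

It remains to bound $P(\Omega)-P_*$ by a multiple of $\delta(\Omega)$ for balanced $\Omega$. If this is impossible, there are balanced sets with
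\begin{equation}\label{eq:contra}
j\,\delta(\Omega_j)<P(\Omega_j)-P_* .
\end{equation}
Lemma \ref{lem:basic}(b) gives $cP(\Omega_j)\le1+\delta(\Omega_j)\le1+P(\Omega_j)/j$. So the perimeters are bounded and $\delta(\Omega_j)\to0$. A subsequence converges to a balanced set, for which $\delta=0$ by Lemma \ref{lem:basic}(a). That set is a hemisphere, and \eqref{eq:contra} contradicts Proposition \ref{prop:local}.
\end{proof}

\section{Upper bound for Jordan domains and a geometric implication}\label{sec:upper}

\subsection{M\"obius images of a domain with small deficit}
The number $\cA$ involves only balanced images. For a Jordan domain it controls the other images too.

\begin{lem}\label{lem:global}
Let $\Omega_j$ be Jordan domains with $\cA(\Omega_j)\to0$. Then $\limsup\cD(\Omega_j)<\infty$. If moreover $\liminf P(\Omega_j)>0$, then a subsequence converges to a cap $B$, and $\sigma_{\Omega_j}\rightharpoonup\sigma_B$.
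\end{lem}

\begin{proof}
Consider first any balanced sets with $\cA\to0$. Their perimeters tend to $P_*$. By compactness and the equality case of the isoperimetric inequality, a subsequence converges to a hemisphere. As the perimeters converge, so do the perimeter measures.

Regard the unit ball of $\R^{n+1}$ as hyperbolic space, on which M\"obius maps act by isometries. For a point $\xi$ in it and a map $\gamma$ with $\gamma(\xi)=0$, put
\[
m(\xi)=\frac{|\gamma\Omega|}{|\Sp^n|}=\frac1{|\Sp^n|}\int_\Omega\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^ndx,\qquad M=\{m=\tfrac12\}.
\]

\begin{claim}\label{claim}
There is $\epsilon_0(n)>0$ such that, for a Jordan domain with $\cA(\Omega)\le\epsilon_0$, every geodesic ray from a point of $M$ to a point of $\partial\Omega$ stays within distance $1$ of $M$.
\end{claim}

We first deduce the lemma from the claim. Let $\cA(\Omega)\le\epsilon_0$, and suppose $x,y\in\partial\Omega$ satisfy $|x-y|\ge r$. The geodesic from $x$ to $y$ passes within a distance of $0$ that depends only on $r$. Hyperbolic triangles are $1$-thin, so this geodesic lies within distance $1$ of the two rays joining a point of $M$ to $x$ and $y$. Thus
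\begin{equation}\label{eq:near}
\diam\partial\Omega\ge r\quad\Longrightarrow\quad\dist(0,M)\le R(r).
\end{equation}
In that case $\Omega$ is the image of a balanced set under a map from a compact family depending only on $r$. In particular $P(\Omega)\le C(r)$.

For arbitrary $r=\diam\partial\Omega$, take $\gamma$ from (M1) with $z\in\partial\Omega$. Then $\diam\gamma(\partial\Omega)\ge c$, so $P(\gamma\Omega)\le C$, and hence $P(\Omega)\le C(\diam\partial\Omega)^{n-1}$. This applies to all M\"obius images of $\Omega$, and so it bounds $\cD(\Omega)$. If $P(\Omega_j)$ is bounded below, then so is $\diam\partial\Omega_j$. The last assertion then follows from \eqref{eq:near} and the first paragraph.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Let $d$ be the distance to $M$, taken with the sign of $m-\frac12$. It is $1$-Lipschitz. For a hemisphere, $M$ is a totally geodesic hyperplane across which $m-\frac12$ changes sign. So if sets converge to a hemisphere, both $m$ and $d$ converge locally uniformly. By the first paragraph of the preceding proof and M\"obius invariance, we can choose $\epsilon_0$ so that the following holds. For every $\xi\in M$ there is a hyperplane through $\xi$, with signed distance $d_\xi$, such that
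\begin{equation}\label{eq:flat}
|\sinh d-\sinh d_\xi|\le0.01\quad\text{on the ball of radius $2$ about $\xi$.}
\end{equation}
Recall that $\sinh d_\xi$ solves $y''=y$ along unit speed geodesics.

Fix $\xi_0\in M$. For $x\in\Sp^n$, let $y_x(r)$ be the value of $\sinh d$ at distance $r$ along the ray from $\xi_0$ to $x$. Let $U_\pm$ be the set of those $x$ for which $|y_x|$ reaches $1$, and does so for the first time with the value $\pm1$. These two sets are disjoint. By \eqref{eq:flat}, they contain the endpoints of the two rays normal to the hyperplane at $\xi_0$.

We show that $U_+$ is open; the proof for $U_-$ is the same. Let $x\in U_+$, with first time $r_0$. There $d=\operatorname{arsinh}1\in(\frac12,1)$. Hence $r_0>\frac12$, and $y_x>-1$ on $[0,r_0+\frac12]$. Applying \eqref{eq:flat} at a nearest point of $M$, and using $y_x(r_0-\frac12)<1$, we get
\[
y_x(r_0+\tfrac12)\ge2\cosh(\tfrac12)\cdot0.99-1.02>1 .
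\]
The inequalities $y_x>-1$ on $[0,r_0+\frac12]$ and $y_x(r_0+\frac12)>1$ persist at nearby points, which therefore lie in $U_+$.

If $x\notin U_+\cup U_-$, then $|d|<1$ along the whole ray. By Harnack's inequality for the Poisson integrals $m$ and $1-m$, the function $m$ stays away from $0$ and $1$ on this ray. But $m$ tends to $1$ at points of $\Omega$ and to $0$ at points of $\Omega^*$. Hence $\Omega\cup\Omega^*\subset U_+\cup U_-$.

Suppose that $U_+$ contains a point of $\partial\Omega=\partial\Omega^*$. Then it meets both $\Omega$ and $\Omega^*$, and by connectedness it contains both. Their union is dense, while $U_-$ is open and nonempty, so this is impossible. The same applies to $U_-$. Thus $\partial\Omega$ is disjoint from $U_+\cup U_-$, which proves the claim.
\end{proof}

\subsection{Upper bound for the extension constant}
We first estimate the quantities of Section \ref{sec:graph} by $\cA$.

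\begin{lem}\label{lem:A}
Let $\Omega_j\to H$, and let $\gamma_j$ be M\"obius maps tending to the identity such that $\gamma_j\Omega_j'=\Omega_{\phi_j}$ with $\phi_j$ centered. Then $e_j+\norm{\nabla\phi_j}^2\le C\cA(\Omega_j)$ for large $j$.
\end{lem}

\begin{proof}
Translations in $\tau$ are M\"obius maps, and they change $\phi$ by a constant. Composing $\gamma$ with such translations, tending to the identity, we may assume that $\gamma\Omega$ is balanced. Then $\big||\Omega_\phi|-|H|\big|\le2v$. Since $|\Omega_\phi|-|H|=\int\phi+o(\norm\phi)$, we get $\norm{\Pi_0\phi}\le Cv+o(\norm{\nabla\phi})$. Since $\phi$ is centered and $\mu_k-\mu_1\ge\mu_k/2$ for $k\ge2$,
\[
P(\Omega_\phi)-P_*=\tfrac12\sum_{k\ge0}(\mu_k-\mu_1)\norm{\Pi_k\phi}^2+o(\norm\phi^2+\norm{\nabla\phi}^2)\ge\tfrac18\norm{\nabla\phi}^2-Cv^2 .
\]
Inequality \eqref{eq:weight} with $w=|\gamma'|^{n-1}$ gives $P(\gamma\Omega)\ge P(\Omega_\phi)+e/2$. Finally $P(\gamma\Omega)-P_*\le P_*\cA(\Omega)$ and $v^2=o(e)$.
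\end{proof}

\begin{proof}[Proof of \eqref{eq:two} and \eqref{eq:small}]
{\bf Step 1:} $\cD\le C\delta$ for Jordan domains with small $\cA$.

Otherwise, after M\"obius maps, there are Jordan domains with $\cA(\Omega_j)\to0$ which satisfy \eqref{eq:contra}. By Lemma \ref{lem:global}, a subsequence converges to a cap of perimeter at least $P_*$, that is, to a hemisphere. This contradicts Proposition \ref{prop:local}.

{\bf Step 2:} $\delta\le C\cA$ for Jordan domains with small $\cA$.

If $\cA=0$, the domain is a cap and $\delta=0$. So suppose that $0<\cA(\Omega_j)\to0$ and $\delta(\Omega_j)/\cA(\Omega_j)\to\infty$. In this step constants may depend on the sequence, but not on $j$. By Lemmas \ref{lem:global} and \ref{lem:basic}(c), we may assume that $\cD(\Omega_j)$ is bounded and $\cE(\Omega_j)\to L\in[\cE_*,\infty)$. Choose test functions with $\norm{g_j}_t=1$ and
\begin{equation}\label{eq:almostmax}
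\cR_{\Omega_j}(g_j)^s\ge\cE_*^s\big(1+(1-\tfrac1j)\delta(\Omega_j)\big).
\end{equation}
By (M3) we may assume that $g_j^tdx$ has center of mass $0$. This excludes case (i) of Lemma \ref{lem:cc}. Hence $g_j\to g$ in $L^t$ and $\norm{Ig}_{L^s(\nu)}=L$. In particular $\nu\ne0$, so by Lemma \ref{lem:global} we may assume that $\Omega_j$ converges to a cap $B$ and $\nu=\sigma_B$. Then $L=\cR_B(g)\le\cE_*$, so $g$ is extremal for $B$. By \eqref{eq:dual} and Theorem \ref{thm:DZ}, after one fixed M\"obius map we have $B=H$, and $Ig$ is constant on $\partial H$.

Apply Lemma \ref{lem:trunc} of the appendix to the compact set formed by $g$ and the $g_j$. For a fixed large $N$ it shows that $g\le N$, and that $g_j$ may be replaced by $\min\{g_j,N\}$ without violating \eqref{eq:almostmax}. After this replacement, $g_j\to g$ still holds and $Ig_j$ is bounded in $C^1$.

Put $\tilde g_j=g_j1_{\Omega_j'}$, and let $f_j=(I\tilde g_j)^{s-1}$ on $\partial\Omega_j'$. We use the upper bound in \eqref{eq:weight} with $w=(Ig_j)^s$, and then compare $Ig_j$ with $I\tilde g_j$ as in \eqref{eq:fubini}. Since $\norm{\tilde g_j}_t\le\norm{g_j}_t$, this and \eqref{eq:dual} give
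\begin{equation}\label{eq:transfer}
\cR_{\Omega_j}(g_j)^s\le\cR_{\Omega_j'}(\tilde g_j)^s+Ce_j\le\cJ_{\Omega_j'}(f_j)^s+Ce_j .
\end{equation}

As $I\tilde g_j\to Ig$ uniformly, $f_j$ tends uniformly to a positive constant, which we normalize to be $1$. By (M3) and the remark following it, there are maps $\gamma_j$ tending to the identity which move the center of mass of $f_j^p\sigma_{\Omega_j'}$ to $0$. After composing them with small rotations, $\gamma_j\Omega_j'=\Omega_{\phi_j}$ with $\phi_j$ centered. The corresponding functions $F_j$ tend to $1$ uniformly. The vanishing of the first $n$ components of the center of mass is exactly the constraint in Proposition \ref{prop:graph}(b). That proposition, \eqref{eq:almostmax}, \eqref{eq:transfer} and Lemma \ref{lem:A} give
\[
\delta(\Omega_j)\le C(e_j+\norm{\nabla\phi_j}^2)\le C\cA(\Omega_j),
\]
a contradiction.

{\bf Step 3:} Conclusion.

If one of the three deficits is small then so is $\cA$, by Theorem \ref{thm:lower} and $\cA\le\cD$. So Steps 1 and 2 give \eqref{eq:small}, and with it \eqref{eq:two} when $\cA\le\epsilon$. If $\cA>\epsilon$, then $\delta\ge c\epsilon$ by Theorem \ref{thm:lower}, and $\delta\le C(1+\cD)\le C(1+1/\epsilon)\cD$ by Lemma \ref{lem:basic}(c).
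\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:euc}]
Suppose that $j\,\delta(\Omega_j)<\min\{1,\mathcal I(\Omega_j)\}$. Then $\cA(\Omega_j)\to0$. Normalize $\Omega_j$ to contain $0$ and to have Euclidean diameter $1$. By \eqref{eq:near} and the first paragraph of the proof of Lemma \ref{lem:global}, a subsequence converges to a cap, which must be a Euclidean ball. After a fixed similarity this ball is $B_1=H$, and the $\Omega_j$ are uniformly bounded in $\R^n$.

Let $\gamma_j$ be the translation of $\R^n$ moving the barycenter of $\Omega_j'$ to $0$, and write $\gamma_j\Omega_j'=\Omega_{\phi_j}$. Then $\int\theta\exp((n+1)\phi_j)\,d\theta=0$, so $\phi_j$ is centered, as in Section \ref{sec:graph}. The Euclidean area and volume of $\Omega_j'$ are $\int J\exp((n-1)\phi_j)$ and $\frac1n\int\exp(n\phi_j)$. H\"older's inequality therefore gives $\mathcal I(\Omega_j')\le C\norm{\nabla\phi_j}^2$.

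Apply \eqref{eq:weight} with a weight equal to $((1+|x|^2)/2)^{n-1}$ on a large ball. This gives $\mathcal I(\Omega_j)\le\mathcal I(\Omega_j')+Ce_j$. By Lemma \ref{lem:A} and Theorem \ref{thm:lower}, $\mathcal I(\Omega_j)\le C\delta(\Omega_j)$, a contradiction.
\end{proof}

\subsection{Domains with disconnected boundary for which the upper bound fails}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:two}]
Let $h\to0$ and $a=h^{1+1/n}$. Remove from $\R^n\cup\{\infty\}$ the closed balls of radius $a$ centered at the points of $h\mathbb Z^n\cap B_1$, and call the result $\Omega_h$. Inversion about the origin turns it into a smooth bounded domain. The holes have total volume $O((a/h)^n)\to0$, and total area comparable to $a^{n-1}h^{-n}\to\infty$. So $\cE(\Omega_h)\to\infty$ by Lemma \ref{lem:basic}(b).

Let $\varrho^2|dx|^2$, with parameters $z$ and $r$ as in (M2), be a metric in which $\Omega_h$ is balanced. Let $B$ be a hole whose center is nearest to $z$. On any other hole, $\varrho$ is at most $C$ times its minimum over the concentric cube of side $h$. So the other holes have total $\varrho$-volume $O((a/h)^n)$. The $\varrho$-volume of $B$ thus tends to $|\Sp^n|/2$, which forces $r\le Ca$. The $\varrho$-area of $\partial B$ is at most $P_*$, and that of the other boundary components is at most
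\[
C\sum_{k\in\mathbb Z^n\setminus\{0\}}\Big(\frac{ar}{h^2|k|^2}\Big)^{n-1}\le C(a/h)^{2(n-1)} .
\]
The series converges because $n\ge3$. Hence $\cA(\Omega_h)\to0$.
\end{proof}

\section{Existence of extremal functions and a domain which has none}\label{sec:exist}

By \eqref{eq:dual}, $\cJ_\Omega$ has a maximizer if and only if $\cR_\Omega$ has one. All the sets in this section have finite $\cD$ by (M2).

\begin{proof}[Proof of Theorem \ref{thm:exist}]
{\bf Step 1:} Existence on $C^1$ domains.

For balls this is Theorem \ref{thm:DZ}. Otherwise $L=\cE(\Omega)>\cE_*$ by Theorem \ref{thm:lower}. Apply Lemma \ref{lem:cc} with $\Omega_j=\Omega$ to a maximizing sequence. In case (i), the point $z$ lies on $\partial\Omega$. For every $\eta>0$, a $(1+\eta)$-bi-Lipschitz map straightens the boundary near $z$. This gives $L\le(1+\eta)^C\cE_*$, which is false for small $\eta$.

So case (ii) holds, and $\cR_\Omega$ has a maximizer $g$. It is bounded by Lemma \ref{lem:trunc}. Hence $f=(Ig)^{s-1}$ is positive and $C^1$, and it is extremal by \eqref{eq:dual}.

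{\bf Step 2:} Construction of a Lipschitz domain.

We work in $\R^n$. Fix a smooth $b\not\equiv0$, compactly supported in the unit ball of $\R^{n-1}$, with $|\nabla b|\le1$. For $0\le\vartheta\le1$ let $\Gamma_\vartheta=\{x_n<\vartheta b(x')\}$. The vertical shear from $\Gamma_\vartheta$ to $\Gamma_{\vartheta'}$ has bi-Lipschitz constant tending to $1$ as $\vartheta'\to\vartheta$, so $\cE(\Gamma_\vartheta)$ is continuous in $\vartheta$. By Theorem \ref{thm:lower}, $L:=\cE(\Gamma_1)>\cE_*=\cE(\Gamma_0)$. Let $\vartheta_\infty$ be the first parameter at which the value $L$ is taken, and let $\vartheta_k$ increase strictly to $\vartheta_\infty$. Then $\cE(\Gamma_{\vartheta_k})<L$.

Starting from $\Omega^0=\Gamma_0$ and $\rho_0=1$, we construct radii $\rho_k$ and sets $\Omega^k$ with $\cE(\Omega^k)<L$. Given $\Omega^{k-1}$, we first choose $\rho_k<\rho_{k-1}/4$ with the following property.
\begin{itemize}
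\item[$(*)$] Let $\Omega$ be the subgraph of a $1$-Lipschitz function, equal to $\Omega^{k-1}$ outside $B_{\rho_k}$, with $\cE(\Omega)=L$. Then every maximizer $g$ of $\cR_\Omega$ with $\norm g_t=1$ satisfies $\int_{B_{1/k}}g^t\ge\frac12$.
\end{itemize}
If no radius had this property, we could apply Lemma \ref{lem:cc} to a sequence of counterexamples with radii tending to $0$. Their limit measure is $\nu=\sigma_{\Omega^{k-1}}$. Case (ii), and case (i) with $z\ne0$, would give $L\le\cE(\Omega^{k-1})$. Case (i) with $z=0$ contradicts the choice of the counterexamples.

Next let $z_k=(\rho_k/2,0,\dots,0)$ and $0<r_k\le\rho_k/(8k)$. Define $\Omega^k$ to be $z_k+r_k\Gamma_{\vartheta_k}$ in $B_{\rho_k/4}(z_k)$, and $\Omega^{k-1}$ elsewhere. These balls are pairwise disjoint. Apply Lemma \ref{lem:cc} as $r_k\to0$, separating case (i) with $z=z_k$ from the other cases. It gives
\[
\limsup_{r_k\to0}\cE(\Omega^k)\le\max\{\cE(\Gamma_{\vartheta_k}),\cE(\Omega^{k-1})\}<L .
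\]
Fix $r_k$ so small that $\cE(\Omega^k)<L$.

{\bf Step 3:} The limit has no extremal function.

The set $\Omega=\lim\Omega^k$ is the subgraph of a compactly supported $1$-Lipschitz function which is smooth away from $0$. Lemma \ref{lem:basic}(a) gives $\cE(\Omega)\le L$. The sets $(\Omega-z_k)/r_k$ converge to $\Gamma_{\vartheta_\infty}$, so the same lemma gives $\cE(\Omega)\ge L$. By $(*)$, a normalized maximizer would satisfy $\int_{B_{1/k}}g^t\ge\frac12$ for all $k$, which is impossible. An inversion about an exterior point carries $\Omega$ to the required bounded domain.
\end{proof}

\section{Appendix: Regularity}\label{sec:reg}

The first statement is the standard convergence theorem for almost minimizers of perimeter, written on the sphere.

\begin{lem}\label{lem:almost}
Suppose that $U_j\to H$, and that $P(U_j)\le P(U)+\Lambda|U\triangle U_j|$ for all $j$ and all $U\subset\Sp^n$. Then for large $j$, up to null sets, $U_j=\Omega_{\phi_j}$ with $\phi_j\to0$ in $C^1$.
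\end{lem}

\begin{proof}
Comparison with $U_j\cup B_r$ bounds the perimeter of $U_j$ in $B_r$ by $Cr^{n-1}$. In a bounded stereographic chart, $P$ is the Euclidean perimeter $P_0$ with a smooth positive weight. Hence
\[
P_0(U_j;B_r)\le P_0(U;B_r)+Cr^n\qquad\text{whenever }U\triangle U_j\subset\subset B_r,
\]
with $C$ independent of $j$. Suppose that sets with this property converge in measure to a set with smooth boundary. Then, on compact subsets of the chart, their boundaries are eventually normal graphs over the limit boundary, of functions tending to $0$ in $C^1$. This follows from the regularity theory in \cite{Tam}; see also \cite[Section 4]{AFM} and \cite[Theorem 4.2]{BC}. We apply it in two charts covering $\Sp^n$.
\end{proof}

The second statement gives boundedness of maximizers. It also applies to almost maximizers, which satisfy no Euler-Lagrange equation.

\begin{lem}\label{lem:trunc}
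Let $D_0<\infty$, and let $\mathcal G$ be a compact subset of $\{g\in L^t(\Sp^n):g\ge0,\ \norm g_t=1\}$. The following holds for all large $N$. If $\cD(\Omega)\le D_0$ and $g\in\mathcal G$ is a test function for $\Omega$ with $\cR_\Omega(g)\ge\cE_*$, then either $g\le N$ a.e.\ or $\cR_\Omega(\min\{g,N\})>\cR_\Omega(g)$.
\end{lem}

\begin{proof}
Here $o(1)$ refers to $N\to\infty$, uniformly in $g$ and $\Omega$. Split the integral defining $I$ at distance $r$, use H\"older's inequality and the growth bound of Lemma \ref{lem:basic}(c), and optimize in $r$. This gives
\[
\norm{Ih}_\infty\le C\norm h_\infty^{t-1}\norm h_t^{2-t},\qquad
\norm{I(f\sigma_\Omega)}_\infty\le C\norm f_\infty^{p-1}\norm f_{L^p(\sigma_\Omega)}^{2-p}.
\]
Let $g_1=\min\{g,N\}$ and $g_2=g-g_1$. For every $N_0$, the first estimate gives
\[
\norm{Ig_1}_\infty\le CN_0+CN^{t-1}\norm{(g-N_0)_+}_t^{2-t}.
\]
By compactness of $\mathcal G$, it follows that $\norm{Ig_1}_\infty=o(N^{t-1})$; likewise $\norm{g_2}_t=o(1)$. The function $f=(Ig_1)^{s-1}$ is bounded in $L^p(\sigma_\Omega)$, and $(s-1)(p-1)=1$. So the second estimate gives $\norm{I(f\sigma_\Omega)}_\infty=o(N^{t-1})$.

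Put $X=1-\norm{g_1}_t^t$. Then $X\ge N^{t-1}\norm{g_2}_1$ and $X\ge\norm{g_2}_t^t$. Since $s>t$,
\[
\int\big((Ig)^s-(Ig_1)^s\big)d\sigma_\Omega\le C\int g_2\,I(f\sigma_\Omega)\,dx+C\norm{g_2}_t^s=o(1)X .
\]
Moreover $\norm{g_1}_t^s\le1-X$. Therefore
\[
\cR_\Omega(g_1)^s\ge\frac{\cR_\Omega(g)^s-o(1)X}{1-X}.
\]
For large $N$ this exceeds $\cR_\Omega(g)^s$ unless $X=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} E. Acerbi, N. Fusco, M. Morini, Minimality via second variation for a nonlocal isoperimetric problem, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem{Adams} D. R. Adams, Traces of potentials arising from translation invariant operators, Ann. Scuola Norm. Sup. Pisa 25 (1971), 203--217.

\bibitem{BC} M. Bonacini, R. Cristoferi, Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$, arXiv:1307.5269.

\bibitem{CE} T. F. Chan, S. Esedo\=glu, Aspects of total variation regularized $L^1$ function approximation, SIAM J. Appl. Math. 65 (2005), 1817--1837.

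\bibitem{CJR} X. Chen, T. Jin, Y. Ruan, An existence theorem on the isoperimetric ratio over scalar-flat conformal classes, arXiv:1910.01512.

\bibitem{CL} M. Cicalese, G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem{DZ} J. Dou, M. Zhu, Sharp Hardy-Littlewood-Sobolev inequality on the upper half space, Int. Math. Res. Not. (2015), no. 3, 651--687.

\bibitem{DE} A. Douady, C. J. Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986), 23--48.

\bibitem{FPR} R. L. Frank, J. W. Peteranderl, L. Read, Sharp quantitative integral inequalities for harmonic extensions, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online.

\bibitem{Fug} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, Trans. Amer. Math. Soc. 314 (1989), 619--638.

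\bibitem{GZ} M. Gluck, M. Zhu, An extension operator on bounded domains and applications, arXiv:1709.03649.

\bibitem{HWY} F. Hang, X. Wang, X. Yan, An integral equation in conformal geometry, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1--21.

\bibitem{Her} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{JX} T. Jin, J. Xiong, On the isoperimetric quotient over scalar-flat conformal classes, arXiv:1709.03644.

\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 2, Rev. Mat. Iberoamericana 1 (1985), no. 2, 45--121.

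\bibitem{Maggi} F. Maggi, Sets of finite perimeter and geometric variational problems, Cambridge University Press, 2012.

\bibitem{MNT} F. Maggi, R. Neumayer, I. Tomasetti, Rigidity theorems for best Sobolev inequalities, arXiv:2206.12386.

\bibitem{MV} F. Maggi, C. Villani, Balls have the worst best Sobolev inequalities, J. Geom. Anal. 15 (2005), 83--121.

\bibitem{MY} L. Mazurowski, X. Yao, Euclidean domains with nearly maximal Yamabe quotient, arXiv:2501.12347.

\bibitem{MS} M. Mukherjee, U. Sarkar, Quantitative stability and strict inequalities for the Escobar functional, arXiv:2601.22665.

\bibitem{Tam} I. Tamanini, Regularity results for almost minimal oriented hypersurfaces in $\R^n$, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce, 1984.

\bibitem{YZ} Q. Yang, S. Zhang, Sharp quantitative integral inequalities for general conformally invariant extensions, arXiv:2603.06967.

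\end{thebibliography}
\end{document}
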